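\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\bp}{\operatorname{bp}}
\newcommand{\dw}{\Delta_w}
\newcommand{\cw}{\chi'_w}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\title{Asymptotically Optimal Weighted Edge Colorings\\ via Lines in an Affine Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{weighted edge coloring}, edges have weights in $(0,1]$ and each color may carry weight at most one at each vertex. Gajjala and Khan recently proved a weighted analogue of Vizing's theorem: if the edges at every vertex of a simple graph fit into $n$ unit bins, then $(1+o(1))n$ colors suffice.

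We give a short proof. Each vertex divides its edges into blocks and places the blocks on a random family of parallel lines in a finite affine plane. An edge goes to the point where its two lines cross, and Vizing's theorem colors the edges at each point. One application of the local lemma makes the distribution even.

We also reprove the four multigraph bounds in their main theorem. The coefficients $1.62$ for bipartite multigraphs and $1.999$ for general multigraphs improve slightly, to $97/60$ and $1.996$.
\end{abstract}

\section{Introduction}

Let $G$ be a finite loopless multigraph with edge weights $w_e\in(0,1]$. The \emph{load} of a color at a vertex is the total weight of the incident edges of that color. We write $\cw(G)$ for the least number of colors in an edge coloring whose loads are all at most one. Unit weights give ordinary edge coloring, and stars give bin packing. The problem originates in multirate routing in Clos networks~\cite{MT89,CR91}.

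Let $\dw(G)$ be the largest total weight at a vertex. Let $\bp(I)$ be the number of unit bins needed for a set $I$ of weighted items, and let $\bp(G)$ be its maximum over the sets of edges at a vertex. Then $\dw(G)\le\bp(G)\le\cw(G)$.

Chung and Ross~\cite{CR91} conjectured that $2\bp(G)-1$ colors suffice for bipartite multigraphs. Du, Gao, Hwang, and Kim~\cite{DGHK98}, Correa and Goemans~\cite{CG07}, Feige and Singh~\cite{FS}, and Khan and Singh~\cite{KS15} successively lowered the coefficient of $\bp(G)$ to $2.2223$. Gajjala and Khan~\cite{GK} then settled the conjecture asymptotically, as part of a theorem with five upper bounds. The central one is $\cw(G)\le(1+o(1))\bp(G)$ for simple graphs.

Their proof, the only earlier one we know, goes through a general rounding theorem. It couples fractional packings at the two ends of each edge and fixes them in stages by rejection sampling and partial resampling~\cite{HS}. It then rounds large edges by a hypergraph matching theorem~\cite{DP} and small edges by linear algebra.

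\subsection{Our contributions}

We prove all five bounds without that rounding theorem and without using any result of~\cite{GK} as a black box.

\begin{theorem}\label{thm:main}
Every weighted graph $G$ in each class below satisfies the corresponding bound.
\begin{center}\normalfont
\begin{tabular}{@{}lll@{}}
\toprule
Graph class & Upper bound for $\cw(G)$ & Proof\\
\midrule
Simple graphs & $(1+o(1))\bp(G)$ & Section~\ref{sec:simple}\\
Bipartite multigraphs & $(2+o(1))\dw(G)$ & Section~\ref{sec:charge}\\
Loopless multigraphs & $3\lceil\dw(G)\rceil$ & Section~\ref{sec:greedy}\\
Bipartite multigraphs & $(97/60+o(1))\bp(G)$ & Section~\ref{sec:bip}\\
Loopless multigraphs & $(1.996+o(1))\bp(G)$ & Section~\ref{sec:gen}\\
\bottomrule
\end{tabular}
\end{center}
The leading coefficients in the first three rows cannot be lowered.
\end{theorem}

Here a bound $(c+o(1))n$ stands for $(c+\eps)n+C_\eps$ for every $\eps>0$, where $C_\eps$ depends on $\eps$ alone. Theorem~1.1 of~\cite{GK} is the same statement with the larger constants $1.62$ and $1.999$ in the last two rows.

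\paragraph{Simple graphs: two lines meet in a point.}
The two ends of an edge must agree on its color. We get this agreement from geometry. Each point of a finite plane has its own palette, and each vertex reserves the palettes along a line for one block of its edges. Two nonparallel lines always share a palette, so no fractional assignment has to be constructed or rounded. We only need each block to be spread evenly along its line.

\paragraph{Multigraphs: a reduction to small multiplicity.}
We deduce one general bound for multigraphs in terms of harmonic charges (Theorem~\ref{thm:charge}). As in~\cite{GK}, parallel edges are grouped and properly colored, and Kempe switches spread out the missing colors. We recolor in several rounds, which removes the need for second moments. The bound $(2+o(1))\dw(G)$ is an immediate corollary.

\paragraph{Dense odd sets: greedy insertion.}
The longest argument in~\cite{GK} after the rounding theorem treats dense five-vertex sets by contraction, endpoint labels, and a linear programming inequality. We observe that it is enough to leave out some edges of weight at most $1/5$ and put them back greedily.

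\subsection{Related results and tools}

Several ingredients are borrowed. Splitting a vertex along its sorted edge list goes back to Melen and Turner~\cite{MT89}, linear grouping to Fernandez de la Vega and Lueker~\cite{FL}, and harmonic charges to Lee and Lee~\cite{LL}. Coloring a subgraph properly and inserting the rest greedily is the method of~\cite{FS}. Lemma~\ref{lem:balance} is a weak form of results of Harvey~\cite{Har} and Harris and Srinivasan~\cite{HS}, and we prove it by Harvey's method. Random switches on alternating paths also occur in swap rounding~\cite{CVZ}, and our rounds resemble a R\"odl nibble. Parallel classes of affine planes are a standard source of orthogonal partitions. Further debts to~\cite{GK} are noted where they arise.

We use Hoeffding's inequality~\cite{Hoe} and the following published results. Here $\Delta$ is the maximum degree and $\mu$ the maximum edge multiplicity.
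\begin{itemize}
\item A multigraph has a proper edge coloring with $\Delta+\mu$ colors (Vizing~\cite{Viz}), with $\lfloor3\Delta/2\rfloor$ colors (Shannon~\cite{Sha}), and, if it is bipartite, with $\Delta$ colors (K\H{o}nig~\cite{Kon}).
\item If $\Delta\le\Lambda$ and every vertex set $U$ of odd size spans at most $\Lambda(|U|-1)/2$ edges, then $\Lambda+O(\sqrt\Lambda)$ colors suffice (Edmonds~\cite{Edm}, Sanders and Steurer~\cite{SS}). This is not used for simple graphs.
\item \emph{The local lemma}~\cite[Chapter~5]{AS}. Take finitely many events, each determined by a subset of a family of independent variables. Write $A\sim B$ if $A\ne B$ and their subsets meet. If there are $x_A\in(0,1)$ with $\Pr(A)\le x_A\prod_{B\sim A}(1-x_B)$ for all $A$, then with positive probability no event occurs.
\end{itemize}

\paragraph{Algorithms.}
Theorem~\ref{thm:main}, like its counterpart in~\cite{GK}, is an existence statement. That paper also gives polynomial-time algorithms, and we do not analyze running times. We note that Lemma~\ref{lem:balance} can be implemented by the Moser--Tardos algorithm~\cite{MoT}, and that Lemma~\ref{lem:blocks} can start from the approximate packings of~\cite{FL}.

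\section{Greedy Insertion and the Shannon-Type Bound}\label{sec:greedy}

In a partial coloring, a color is \emph{blocked} at a vertex for an edge of weight $w$ if its load there exceeds $1-w$. We begin with two ways to count blocked colors. The first also appears in~\cite{GK}.

\begin{lemma}\label{lem:cleanup}
Every multigraph satisfies $\cw(G)\le4\dw(G)+1$.
\end{lemma}
\begin{proof}
Color the edges from heaviest to lightest. A blocked color has load above $1/2$: this is clear if $w\le1/2$, and otherwise the color already contains an edge of weight at least $w$. So at most $2\dw(G)$ colors are blocked at each end.
\end{proof}

This lemma covers all graphs with $\dw(G)$ bounded. In the asymptotic proofs we may therefore assume that the relevant parameter is large.

\begin{lemma}\label{lem:blocked}
Suppose that the colored edges at a vertex weigh at most $W$ in total, and that at least $d$ colors have load at least $s\ge0$ there. If $B$ colors have load above $1-w$, then $B(1-w-s)\le W-ds$.
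\end{lemma}
\begin{proof}
Adding up the loads gives $W\ge B(1-w)+(d-B)s$.
\end{proof}

\paragraph{The bound $3\lceil\dw(G)\rceil$.}
This is the argument of~\cite{GK} with a shorter count. Let $n=\lceil\dw(G)\rceil$. Scan the edges from heaviest to lightest, and accept an edge if both ends have fewer than $2n$ accepted edges. By Shannon's theorem, the accepted edges have a proper coloring with $3n$ colors.

Now insert the rejected edges one at a time. A rejected edge $uv$ of weight $w$ has an end $u$ with $2n$ accepted edges of weight at least $w$, all of different colors. Hence $(2n+1)w\le n$ and $w<1/2$. By Lemma~\ref{lem:blocked} with $W=n-w$, $d=2n$, and $s=w$, fewer than $n$ colors are blocked at $u$. At most $n/(1-w)<2n$ are blocked at $v$. Thus some color is available. \qed

\paragraph{The coefficients are best possible.}
The coefficient one is optimal because $\bp(G)\le\cw(G)$. For the other two we recall the usual examples~\cite{FS,GK}, in which every edge has weight $(t+1)/(2t)$. A star with $t$ edges has $\dw=(t+1)/2$ and $\cw=t$. A triangle with $t$ parallel edges on each side has $\dw=t+1$ and $\cw=3t$.

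\section{Simple Graphs: Placing Blocks on Lines}\label{sec:simple}

The first row of Theorem~\ref{thm:main} is the case $\mu(G)=1$ of the following statement.

\begin{theorem}\label{thm:simple}
For every $\eps>0$ there is $\delta>0$ such that every multigraph with $\bp(G)\le n$ and $\mu(G)\le\delta n$ satisfies $\cw(G)\le(1+\eps)n$.
\end{theorem}

We first divide the edges at one vertex into blocks, then prove a concentration lemma, and finally place the blocks on lines.

\subsection{Dividing a packing into blocks}

Fix $0<\beta\le1/30$. An item is \emph{small} if it weighs at most $\beta$, and \emph{large} otherwise. An \emph{$m$-block} is a set of items partitioned into \emph{cells} $C_0,C_1,\dots,C_r$. The cell $C_0$ consists of the small items, and every other cell contains between $1$ and $m$ large items. The \emph{size} of the block is
\[
 \frac{w(C_0)}m+\sum_{i\ge1}\max_{e\in C_i}w_e ,
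\]
where $w(C_0)$ is the total weight of $C_0$. The block is \emph{valid} if its size is at most $1$, and at most $1-2\beta$ when $C_0\ne\varnothing$. One should picture $m$ bins with a common layout.

\begin{lemma}\label{lem:blocks}
Let $k$ be a sufficiently large integer in terms of $\beta$, let $n\ge1/\beta$, and put $m=\lceil(1+7\beta)n/k\rceil$. Every item set $I$ with $\bp(I)\le n$ can be partitioned into $k$ valid $m$-blocks, some possibly empty.
\end{lemma}
\begin{proof}
There are at most $n/\beta$ large items. Sort them from heaviest to lightest and cut the list into groups of $g=\lceil\beta n\rceil\le2\beta n$ items; the last group may be shorter. Round each weight up to the largest in its group. This leaves at most $\lceil\beta^{-2}\rceil$ distinct weights.

After rounding, an item outside the first group weighs no more than the item $g$ places earlier did before rounding. It can therefore take that item's place in the packing. Give each item of the first group a new bin. The rounded items now occupy at most $n+g$ bins, and their total weight has grown by at most $g$.

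The \emph{type} of a bin is its multiset of rounded weights. A bin holds at most $1/\beta$ large items, so the number of types is at most some $T=T(\beta)$. Collect bins of the same type into batches of $m$, with at most one incomplete batch per type. Turn each batch into a block whose $i$th cell takes the $i$th largest item from each bin. These blocks are valid. If $k\ge T/\beta$, their number is at most
\begin{equation}\label{eq:room}
 \frac{n+g}m+T\le\frac{1+2\beta}{1+7\beta}\,k+\beta k\le(1-3\beta)k .
\end{equation}
Add empty blocks until there are $k$.

Now insert the small items one at a time. A complete batch contributes at most its rounded weight divided by $m$ to the total size. An incomplete batch contributes at most one, and a small item contributes its weight divided by $m$. Since $I$ weighs at most $n$, the total size never exceeds the left side of~\eqref{eq:room}. So there is always a block of size at most $1-3\beta$, and it remains valid when it receives the next item.
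\end{proof}

\subsection{Balancing many sums at once}

Tiny weights allow unbounded degrees, so the symmetric local lemma does not apply directly. Following Harvey~\cite{Har}, we treat each dyadic range of coefficients separately.

\begin{lemma}\label{lem:balance}
Let $X_i$ be finitely many independent random variables with finite ranges. Consider finitely many sums $S_r=\sum_if_{r,i}(X_i)$ with $0\le f_{r,i}\le\alpha_{r,i}$. Suppose that the matrix $(\alpha_{r,i})$ has entries at most $\mu$, and row and column sums at most $D$. Then, with positive probability,
\[
 |S_r-\E S_r|\le6\mu^{1/4}D^{3/4}\qquad\text{for all }r.
\]
\end{lemma}
\begin{proof}
Scale so that $\mu=1$. Every deviation is at most $D$, so we may assume $D\ge144$. Put $\lambda=D^{-1/4}$. For $j\ge0$, let $S_{r,j}$ consist of the terms of $S_r$ with $2^{-j-1}<\alpha_{r,i}\le2^{-j}$, and let $s=s_{r,j}$ be their number. When $s>0$, define the bad event
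\[
 |S_{r,j}-\E S_{r,j}|>\lambda2^{-j}(s+2^{j/2}D).
\]
By Hoeffding's inequality and $e^{-y}\le24/y^4$, its probability is at most
\[
 2\exp\bigl(-2\lambda^2(s+2^{j/2}D)\bigr)\le x_j\,e^{-2\lambda^2s},
 \qquad\text{where }x_j=\frac3{4^jD^2}.
\]
Give this event the value $x_j$. A variable occurs in at most $2^{j+1}D$ events of level $j$. The values of all events involving it thus sum to at most $\sum_j2^{j+1}Dx_j=12/D\le\lambda^2$. An event with $s$ variables therefore has $\prod(1-x)\ge e^{-2\lambda^2s}$, where the product runs over its neighbors. By the local lemma, with positive probability no bad event occurs. In that case
\[
 |S_r-\E S_r|\le\lambda\sum_j\bigl(2^{-j}s_{r,j}+2^{-j/2}D\bigr)\le\lambda(2D+4D).\qedhere
\]
\end{proof}

\subsection{From lines to colors}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Put $\beta=\min\{1/30,\eps/17\}$, and fix a prime $k\ge1/\beta$ large enough for Lemma~\ref{lem:blocks}. We take $\delta$ small in terms of $\beta$ and $k$. We may assume $\mu=\mu(G)\ge1$, so $n\ge1/\delta$ is large. Divide the edges at each vertex into $k$ valid $m$-blocks, indexed by $\F_k$.

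\paragraph{Choose the lines.}
Each vertex $v$ independently chooses a uniform pair $(s_v,t_v)\in\F_k^2$ and places its block $b$ on the line
\[
 \{(x,y)\in\F_k^2:\ y=s_vx+t_v+b\}.
\]
These $k$ lines partition the plane, and each of them contains a given point with probability $1/k$. Write $\ell_v(e)$ for the line of the block at $v$ that contains $e$. If $e=uv$ and $s_u\ne s_v$, send $e$ to the intersection point of $\ell_u(e)$ and $\ell_v(e)$. If $s_u=s_v$, set $e$ aside.

\paragraph{Balance the cells.}
Put $c_e=1$ for large edges and $c_e=w_e$ for small edges, so that $c_e\le w_e/\beta$. We claim that the lines can be chosen so that, for every vertex $v$, cell $C$ at $v$, point $p$, and slope $s$,
\begin{align}
 \sum_{e=uv\in C}c_e\,\one[p\in\ell_u(e)]&\le\frac1k\sum_{e\in C}c_e+\frac{\beta m}k,\label{eq:cell}\\
 \sum_{e=uv}w_e\,\one[s_u=s]&\le2\beta n.\label{eq:slope}
\end{align}
Each left side is a sum of functions of the choices of the neighbors $u$, and one neighbor contributes at most $\mu$. An edge $e=uv$ makes the choice at $u$ appear in $k^2+k$ sums belonging to $v$. Thus Lemma~\ref{lem:balance} applies with $D=2k^2n/\beta$. For small $\delta$, its error is at most $\beta n/k^2\le\beta m/k$. The mean in~\eqref{eq:cell} is the first term on the right, and the mean in~\eqref{eq:slope} is at most $n/k\le\beta n$. This proves the claim.

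\paragraph{Color each point.}
Fix a point $p$ and put $d=\lceil(1+\beta)m/k\rceil$. The edges at $v$ that were sent to $p$ all come from one block, namely the one whose line contains $p$. Divide them into \emph{parts} as follows.

The edges from each large cell form one part. By~\eqref{eq:cell}, it has at most $d$ edges. The edges from $C_0$ weigh at most $d\,(w(C_0)/m+\beta)$ in total, again by~\eqref{eq:cell}. Sort them from heaviest to lightest and cut the list into parts of $d$ edges; the last part may be shorter. The heaviest edge of the first part weighs at most $\beta$. The heaviest edge of any later part weighs at most the average of the preceding part. So the maxima of these parts sum to at most $w(C_0)/m+2\beta$. Since the block is valid, \emph{the maxima of all the parts at $v$ sum to at most one.}

Replace every vertex by one new vertex for each of its parts. The edges sent to $p$ now form a multigraph of maximum degree at most $d$ and multiplicity at most $\mu$. Vizing's theorem colors it properly with $d+\mu$ colors. A color uses at most one edge from each part, so its load at every original vertex is at most one.

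\paragraph{Count the colors.}
Use a separate palette for each of the $k^2$ points. By~\eqref{eq:slope} with $s=s_v$, the edges set aside weigh at most $2\beta n$ at each vertex. Color them by Lemma~\ref{lem:cleanup}. For small $\delta$, the total number of colors is at most
\[
 k^2(d+\mu)+8\beta n+1\le(1+\beta)(1+7\beta)n+8\beta n+O(k^2\mu)\le(1+17\beta)n.\qedhere
\]
\end{proof}

\section{Harmonic Charge and the Tight Bipartite Bound}\label{sec:charge}

A \emph{bundle} is the set of all edges joining two given vertices. A \emph{packet} is a set of parallel edges of total weight at most one. \emph{Merging} a packet replaces it by a single edge of the same total weight. A coloring of the merged graph gives a coloring of the original graph.

An item of weight $w$ has \emph{class} $j=\lfloor1/w\rfloor$ and \emph{charge} $a(w)=1/j$. We write $a(I)$ for the total charge of a set $I$. For every integer $J\ge1$,
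\begin{equation}\label{eq:a}
 w\le a(w)\le(1+1/J)\,w\qquad\text{whenever }w\le1/J.
\end{equation}
For $J\ge2$, pack each class $j<J$ with $j$ items per bin, and pack the lighter items greedily. This uses at most $(1+2/J)a(I)+J$ bins. Taking $J=\lceil\sqrt{a(I)}\,\rceil+2$ gives
\begin{equation}\label{eq:bpa}
 \bp(I)\le a(I)+O\bigl(\sqrt{a(I)}+1\bigr).
\end{equation}

\begin{theorem}\label{thm:charge}
Suppose that the charge at every vertex of $G$ is at most $N$, and that every vertex set $U$ of odd size spans charge at most $N(|U|-1)/2$. Then $\cw(G)\le(1+o(1))N$.
\end{theorem}

In a bipartite graph the second hypothesis follows from the first, since the smaller side of $U$ meets all edges inside $U$. As $a(w)\le2w$, we obtain the second row of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:bip}
A bipartite multigraph with charge at most $N$ at every vertex has $\cw(G)\le(1+o(1))N$. In particular, $\cw(G)\le(2+o(1))\dw(G)$.
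\end{corollary}

\subsection{Spreading the missing colors}

A vertex \emph{misses} a color if none of its edges has that color.

\begin{lemma}\label{lem:mix}
Suppose that a multigraph $H$ has a proper edge coloring with $K=2^L$ colors, and put $p_u=1-\deg_H(u)/K$. Let $(g_{vu})$ be a nonnegative matrix indexed by vertices, with entries at most $\mu$ and row and column sums at most $D$. Then $H$ has a proper edge coloring with $K$ colors in which, for all $v$ and $c$,
\[
 \Bigl|\sum_{u\text{ misses }c}g_{vu}-\sum_ug_{vu}p_u\Bigr|\le12L\mu^{1/4}D^{3/4}.
\]
\end{lemma}
\begin{proof}
Call the first sum $z_v(c)$. The second sum is the average of $z_v(c)$ over all colors.

The edges of two colors $c,c'$ form paths and even cycles. Exchange the two colors on each path independently with probability $1/2$. The coloring stays proper, and only the two ends of a path can change their missing colors. The sum $z_v(c)+z_v(c')$ is unchanged, and the new $z_v(c)$ has half of this sum as its mean. Apply Lemma~\ref{lem:balance} to the contributions of the path ends, with parameters $2\mu$ and $2D$. We obtain exchanges that bring $z_v(c)$ and $z_v(c')$ within $12\mu^{1/4}D^{3/4}$ of their average, for all $v$ at once.

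Index the colors by $\{0,1\}^L$. For $t=1,\dots,L$ in turn, do this to every pair of colors that differ only in coordinate $t$. Exact averaging would end at the overall average, and each stage adds the above error once.
\end{proof}

\subsection{Coloring in rounds}

\begin{proof}[Proof of Theorem~\ref{thm:charge}]
Fix $\beta\le1/30$ with $1/\beta$ an integer, and put $r=\beta^{-2}$. Let $\delta$ be given by Theorem~\ref{thm:simple} for $\eps=\beta$. Let $K$ be a power of two that is large in terms of $\beta$ and $\delta$, and let $N$ be large in terms of $K$. We show that $(1+O(\beta))N$ colors suffice.

\paragraph{Remove the high multiplicities.}
While some bundle has two edges of weight at most $\beta/2$, merge them. By~\eqref{eq:a}, the charge of a bundle grows by a factor of at most $1+\beta$, and we increase $N$ by this factor. In each bundle, all edges but one now have class less than $2/\beta$.

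Choose an integer $m$ with $(1+2\beta)N\le Krm\le(1+3\beta)N$. A \emph{batch} is a set of $jrm$ parallel edges of the same class $j$. It has charge $rm$ and splits into $rm$ packets. Remove disjoint batches for as long as possible. Let $H$ have one edge for each removed batch, and let $R$ be the remaining graph. Summing over the classes gives $\mu(R)\le2r^2m$.

The multigraph $H$ satisfies the degree and odd-set conditions with $\Lambda=N/(rm)\le K/(1+2\beta)$. Hence it has a proper edge coloring with $K$ colors. Put $p_v=1-\deg_H(v)/K$. Then $p_v\ge\beta$, and the charge $a_R(v)$ of $R$ at $v$ satisfies
\[
 a_R(v)\le N-rm\deg_H(v)\le p_vKrm.
\]

We use $rK$ disjoint palettes $(i,c)$, where $1\le i\le r$ and $1\le c\le K$. In round $i$ we choose a proper coloring of $H$ with $K$ colors. Each batch of color $c$ then gives $m$ of its packets distinct colors from palette $(i,c)$. After $r$ rounds, all batches are colored. An edge of $R$ may use palette $(i,c)$ if both of its ends miss $c$ in round $i$.

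\paragraph{Distribute $R$ fractionally.}
Run the rounds in the order $i=r,r-1,\dots,1$, and assign parts of $R$ only while $i>1/\beta$. Let $x_e$ be the fraction of $e\in R$ that is still unassigned, and put $x(v)=\sum_{e\ni v}a(w_e)x_e$. With $\theta=\beta^3N\le\beta Km$, we show that for $i\ge1/\beta$
\begin{equation}\label{eq:inv}
 x(v)\le\frac ir\,a_R(v)+\theta\qquad\text{at the start of round }i.
\end{equation}
This holds for $i=r$. In round $i>1/\beta$, color $H$ by Lemma~\ref{lem:mix} with
\[
 g_{vu}=\frac1{p_u}\sum_{e=uv}a(w_e)x_e,\qquad\text{so that}\qquad\sum_ug_{vu}p_u=x(v).
\]
The entries are $O_\beta(N/K)$, and the row and column sums are at most $N/\beta$. The error is therefore $O_\beta(NK^{-1/4}\log K)\le\theta$.

For each edge $e=uv$ of $R$ and each color $c$ missing at both ends, assign the fraction
\[
 \frac{x_e}{iKp_up_v}
\]
of $e$ to palette $(i,c)$. There are at most $Kp_v$ such colors and $ip_u\ge1$, so we assign at most $x_e$ in total.

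If $v$ misses $c$, the charge that palette $(i,c)$ receives at $v$ lies between $(x(v)-\theta)/(iKp_v)$ and $(x(v)+\theta)/(iKp_v)$. Summing the lower bound over the $Kp_v$ missing colors shows that the new value of $x(v)$ is at most $(1-1/i)x(v)+\theta/i$. This proves~\eqref{eq:inv} for $i-1$. By~\eqref{eq:inv}, the upper bound is at most $m+2\theta/K\le(1+2\beta)m$.

Each edge puts a fraction of at most $1/(\beta K)$ into any one palette. Hence a bundle puts at most $2r^2m/(\beta K)\le\delta m/2$ edges into it, counted fractionally. Finally,~\eqref{eq:inv} with $i=1/\beta$ bounds the unassigned charge at a vertex by $\beta N+\theta$.

\paragraph{Round and color.}
Let each edge of $R$ independently choose a palette, or remain unassigned, with these fractions as probabilities. Apply Lemma~\ref{lem:balance} to three kinds of sums: the charge of each palette at each vertex, the number of edges of each bundle in each palette, and the unassigned charge at each vertex. The entries are at most one, the row sums are $O_\beta(N)$, and the column sums are at most $3(rK+1)$. All errors are thus $O_\beta(N^{3/4})=o(m)$.

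Each palette now receives a subgraph of $R$ with multiplicity at most $\delta m$ and charge at most $(1+3\beta)m$ at every vertex. By~\eqref{eq:bpa}, its value of $\bp$ is at most $(1+4\beta)m$. Theorem~\ref{thm:simple} colors it with at most $(1+6\beta)m$ colors. It shares no vertex with the batches that use the same palette, so they can use the same colors. The unassigned edges weigh at most $2\beta N$ at each vertex, and Lemma~\ref{lem:cleanup} colors them. In total we use at most $(1+6\beta)Krm+8\beta N+1=(1+O(\beta))N$ colors.
\end{proof}

\section{Better Constants from Local Packings}

Throughout this section $n=\bp(G)$ is large. An item is \emph{heavy} if it weighs more than $1/2$.

\subsection{Bipartite multigraphs: one family of thresholds}\label{sec:bip}

Following~\cite{GK}, we color selected sets of compatible edges separately and apply the charge bound to the rest. Evenly spaced thresholds make the calculation linear.

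Fix an integer $J\ge2$ and put $\varphi=7/(36J)$. For $j=1,\dots,J$, put $h_j=1/2+j/(6J)\le2/3$ and
\[
 \rho_j(w)=\begin{cases}
 1&\text{if }1/2<w\le h_j,\\
 4/5&\text{if }1/3<w\le1-h_j,\\
 2/5&\text{if }1/4<w\le1/3,\\
 0&\text{otherwise.}
 \end{cases}
\]
Each edge of weight $w$ independently joins at most one selection, joining selection $j$ with probability $\varphi\rho_j(w)$. Let $p(w)=\varphi\sum_j\rho_j(w)\le7/36$.

\paragraph{The selections.}
A bin contains at most one heavy item. Moreover, $\rho_j$ sums to at most two over any bin: the sum is at most $1+4/5$ if there is a heavy item, and at most $4/5+4/5+2/5$ otherwise. So at each vertex, selection $j$ has in expectation at most $\varphi n$ heavy edges and at most $2\varphi n$ edges in all.

\paragraph{The remainder.}
An edge contributes expected charge $a(w)(1-p(w))$ to the unselected graph. We bound the \emph{excess} $a(w)(1-p(w))-7w/6$ in each range of weights.
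\begin{itemize}
\item If $w>1/2$, then $p(w)\ge\frac76(\frac23-w)$, so the excess is at most $2/9$.
\item If $1/3<w\le1/2$, then $p(w)\ge\frac{14}{15}(\frac12-w)-\varphi$, so the excess is at most $\frac4{15}-\frac7{10}w+\varphi\le\frac1{30}+\varphi$.
\item If $1/4<w\le1/3$, then $p(w)=7/90$, so the excess is at most $\frac{83}{270}-\frac7{24}<\frac1{60}$.
\item If $1/6<w\le1/4$, the excess is at most $\max\{\frac14-\frac7{30},\frac15-\frac7{36}\}=\frac1{60}$.
\item If $w\le1/6$, the excess is at most zero, by~\eqref{eq:a}.
\end{itemize}
In a bin with a heavy item, the other items above $1/6$ are either a single item above $1/3$ or at most two items of weight at most $1/3$. Its total excess is thus at most $\frac29+\frac1{30}+\varphi$. A bin without a heavy item has total excess at most $2(\frac1{30}+\varphi)+\frac5{60}$, which is smaller. Hence the expected unselected charge at a vertex is at most
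\[
 \Bigl(\frac76+\frac29+\frac1{30}+\varphi\Bigr)n=\Bigl(\frac{64}{45}+\varphi\Bigr)n.
\]

\paragraph{The coloring.}
Apply Lemma~\ref{lem:balance} to the two counts for each selection and to the unselected charge, at every vertex. The entries are at most one and the row and column sums are $O_J(n)$. So some outcome meets all the above bounds up to $o(n)$.

For selection $j$, split each vertex into two copies of degree at most $\varphi n+o(n)$, with all heavy edges at the first copy. Color the split graph by K\H{o}nig's theorem. At an original vertex, a color has at most one edge of weight at most $h_j$ and one of weight at most $1-h_j$, so its load is at most one. Color the unselected edges by Corollary~\ref{cor:bip}. The total number of colors is at most
\[
 \Bigl(J\varphi+\frac{64}{45}+\varphi+o(1)\Bigr)n=\Bigl(\frac{97}{60}+\varphi+o(1)\Bigr)n.
\]
Since $J$ is arbitrary, the fourth row of Theorem~\ref{thm:main} follows. \qed

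\subsection{General multigraphs: thinning dense odd sets}\label{sec:gen}

As observed in~\cite{GK}, only odd sets of size three and five need attention. We first bound the charge of a bin.

\begin{lemma}\label{lem:bin}
Every bin has charge at most $M=61/36$. If all its items weigh more than $1/5$, it has charge at most $19/12$.
\end{lemma}
\begin{proof}
Without a heavy item, the charge is at most $3/2$ by~\eqref{eq:a}. Suppose there is a heavy item. If a second item exceeds $1/3$, the rest weigh less than $1/6$ in total. The two claims then hold with $1+\frac12+\frac7{36}$ and $1+\frac12$. Otherwise they hold with $1+\frac43\cdot\frac12$ and $1+\frac13+\frac14$.
\end{proof}

For a subgraph $F$, let $b_F(uv)$ be the number of bins needed for the bundle $uv$ of $F$. Let $b_F(U)$ be the sum of these numbers over all pairs in $U$. Each bundle needs at most $n$ bins. By Lemma~\ref{lem:bin} and~\eqref{eq:bpa},
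\begin{equation}\label{eq:four}
 \text{for any four or fewer bundles at a vertex, the values $b_F$ sum to at most }Mn+o(n).
\end{equation}

The next lemma adapts an argument of~\cite{GK}, which bounds the fractional packing cost of a triangle by $2n$.

\begin{lemma}\label{lem:triangle}
Let $U$ be a set of three vertices and let $0\le t\le n$ be an integer. There is a set of edges inside $U$ that can be colored with $t+1$ colors and whose removal leaves a graph $F$ with $b_F(U)\le2n-\frac54t+\frac32$.
\end{lemma}
\begin{proof}
Let $A,B,C$ be the three bundles, where $C$ needs the fewest bins. Since $A$ and $B$ share a vertex, we can pack $A\cup B$ into $n$ bins. Each bin consists of an $A$-packet and a $B$-packet, possibly empty. Give a packet cost $1/2$ if it weighs at most $1/2$, and cost $1$ otherwise. Packets of total cost $\tau$ fit into at most $\tau+1/2$ bins.

No bin contains two heavy packets. By symmetry, assume that heavy $A$-packets are at least as numerous as heavy $B$-packets. Pair each bin that has a heavy $B$-packet with its own bin that has a heavy $A$-packet. In such a pair, the two $A$-packets or the two $B$-packets weigh at most one together, and we combine them.

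A \emph{unit} is one of these pairs or an unpaired bin. Its costs in $A$ and $B$ are bounded by $(x,y)$, where $(x,y)$ is $(1,\frac32)$ or $(\frac32,1)$ for a pair and $(1,\frac12)$ for an unpaired bin. Thus a unit with $s$ bins has
\[
 x+2y\le2s\qquad\text{and}\qquad x+y\ge\tfrac54s.
\]
Remove units containing $t$ or $t+1$ bins in total, and use one color for each removed bin. With sums taken over all the original units, the remainders of $A$ and $B$ together need at most $\sum(x+y)-\frac54t+1$ bins. Also $\bp(C)\le\bp(B)\le\sum y+\frac12$. Adding these bounds proves the lemma.
\end{proof}

We now prove the last row of Theorem~\ref{thm:main}. Put $K=\lceil1.98n\rceil$.

\paragraph{Thin the triangles.}
The three-vertex sets with $b_G(U)>K$ are pairwise disjoint. Indeed, by~\eqref{eq:four}, the values of two such sets sum to at most $Mn+2n+o(n)$ if they share one vertex, and to at most $2Mn+o(n)$ if they share two. Both bounds are less than $2K$.

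Apply Lemma~\ref{lem:triangle} to each of these sets with $t=\lceil0.016n\rceil+2$, using one common palette of $t+1$ colors. The remaining graph $G'$ has $b_{G'}(U)\le K$ for all three-vertex sets $U$.

\paragraph{Thin the five-vertex sets.}
Let $F$ initially consist of the edges of $G'$ that weigh more than $1/5$. By Lemma~\ref{lem:bin} and~\eqref{eq:bpa}, every five-vertex set satisfies
\[
 b_F(U)\le\frac52\cdot\frac{19}{12}\,n+o(n)\le2K.
\]
Enlarge $F$ to a maximal subgraph of $G'$ in which $b_F(U)\le2K$ for all five-vertex sets.

\paragraph{Color $F$.}
Pack each bundle of $F$ that has charge at least $\sqrt n$ optimally, and merge each bin into one edge. Call the result $F'$. In an optimal packing, at most one bin weighs at most $1/2$. Together with~\eqref{eq:bpa}, this gives the following facts about $F'$.
\begin{itemize}
\item The bundle $uv$ has charge at most $b_F(uv)+\sqrt n$.
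\item The bundle $uv$ has at least $b_F(uv)-O(\sqrt n)$ heavy edges.
\item The charge at each vertex is at most $Mn+o(n)$.
\end{itemize}
Theorem~\ref{thm:charge} applies to $F'$ with $N=K+5\sqrt n$. For odd sets of size three and five, this follows from the first fact. For $|U|\ge7$ it follows from the third, because $\frac{|U|}{|U|-1}M\le\frac76M<1.98$. So $F'$, and hence $F$, can be colored from a new palette of at least $K$ and at most $K+o(n)$ colors.

\paragraph{Insert the omitted edges.}
Take the edges of $G'$ outside $F$ one at a time. Such an edge $uv$ weighs at most $1/5$. Adding one edge raises a packing number by at most one, so by maximality $uv$ lies in a five-vertex set $U$ with $b_F(U)=2K$. For $x\in U$, put $d_x=\sum_{y\in U\setminus\{x\}}b_F(xy)$. These five numbers sum to $4K$, so~\eqref{eq:four} gives
\[
 d_u+d_v\ge4K-3Mn-o(n)>2.83\,n.
\]
Heavy edges of $F'$ at a common vertex have different colors. Hence at least $d_u-o(n)$ colors have load above $1/2$ at $u$, and likewise at $v$. Apply Lemma~\ref{lem:blocked} at both ends with $W=n$, $s=1/2$, and $w=1/5$. The number of colors with load above $4/5$ at $u$ or $v$ is at most
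\[
 \frac{2n-(d_u+d_v)/2+o(n)}{3/10}\le1.95\,n+o(n)<K.
\]
So some color of the new palette has room for $uv$ at both ends.

The two palettes together have at most $t+1+K+o(n)=(1.996+o(1))n$ colors. This completes the proof of Theorem~\ref{thm:main}. \qed

\section*{AI Methodology}
The arguments and text of this paper were produced by an AI system. They have not been refereed or formally verified.

\end{document}
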